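# Ordered monomials and the reduction of star products on cotangent bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the reduction theorem of Kowalzig, Neumaier and Pflaum for star products on magnetic cotangent bundles, including the formula for the characteristic class of the reduced product. Existence follows from a Taylor expansion in ordered monomials. The class follows from a single commutator of fibrewise linear functions.

## 1. Introduction

Let a Lie group $G$ act freely and properly on a manifold $Q$. Kowalzig, Neumaier and Pflaum [KNP] proved that an invariant star product on a magnetic cotangent bundle $T^*Q$, with an equivariant quantum momentum map, induces an explicit star product on $T^*(Q/G)$ (their Theorem 3.5). They also computed its characteristic class (their Theorem 5.5). They assume that the fibrewise polynomial functions form a subalgebra. Numbers refer to the arXiv version.

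**Previous proofs.** The class computation in [KNP] first studies the symmetries of certain model products. It then constructs Euler derivations that descend to the quotient. Finally it expands the reduced product to second order, omitting the details, and shows that the resulting curvature terms cancel.

On general Hamiltonian spaces, reduced products were constructed by Bordemann, Herbig and Waldmann [BHW] and by Bordemann [Bo]. The simplest version we know is that of Gutt and Waldmann [GW]. It deforms the Koszul complex and its contracting homotopy, and needs a separate lemma to show that the result is bidifferential.

For connected $G$, Reichert [R] expresses the reduced class by a Kirwan map. His proof uses this Koszul construction, the classification of equivariant star products through Fedosov's construction [RW], and a comparison theorem from [Bo]. Dippell, Esposito and Schnitzer [DES] treat homogeneous products on duals of Lie algebroids. The products considered here need not be homogeneous.

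**What is new.** Our contribution is the proof, which rests on two points.

1. One explicit differential operator turns ordinary monomials into ordered star monomials (Lemma 1). It shows at once that the reduced product is well defined and bidifferential. It also supplies the Euler derivations needed for the class.
2. The commutation relations of fibrewise affine functions survive reduction (Proposition 4), and they alone determine the class (Proposition 5). So the reduced product never has to be expanded.

There is no Koszul or BRST complex, Fedosov construction, equivariant classification or curvature cancellation. The group need not be connected or unimodular, and the polynomial hypothesis is not needed. No lemma of [KNP] and no earlier reduction theorem is used.

**Borrowed ideas.** Reordering words is the easy half of the Poincaré–Birkhoff–Witt theorem. That the quantum restriction map factors through a series of differential operators was shown in [BHW]. Our commutation relations are those of twisted differential operators [BB], and their link with the class is due to Bressler and Donin [BD]. For the model products, Proposition 5 is [BNPW, Theorem 4.6]; we prove it directly. The induction in Proposition 6 is that of [BBG], also used in [KNP].

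## 2. The theorem

### Conventions

Put $M=T^*Q$ and $\mathcal A=C^\infty(M,\mathbb C)[[\nu]]$. Functions and forms on $Q$ are identified with their pullbacks to $M$. For a real closed two-form $B_0$ on $Q$, let
$$\omega=\omega_{B_0}=\textstyle\sum dq^a\wedge dp_a+B_0,\qquad i_{X_f}\omega=df,\qquad \{f,g\}=\omega(X_f,X_g).$$

A *star product* is an associative product $f\star g=fg+\sum_{r\ge1}\nu^rC_r(f,g)$ on $\mathcal A$ with unit $1$, bidifferential $C_r$, and commutator $[f,g]=\nu\{f,g\}+O(\nu^2)$. A *differential series* is a power series in $\nu$ of differential operators. An invertible operator $T$ *transports* $\star$ to $T(T^{-1}f\star T^{-1}g)$. If $T=1+O(\nu)$ is a differential series with $T1=1$, it is called an *equivalence*. A *$G$-equivalence* is one that commutes with $G$.

A vector field $X$ on $Q$ gives a fibrewise linear function $\hat X$ on $M$. We call $u+\hat X$, with $u\in C^\infty(Q)$, an *affine function*, and allow power series of these. Their differentials span every cotangent space of $M$.

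For a series $B=B_0+\nu B_1+\cdots$ of closed two-forms on $Q$, define a skew bracket on affine functions by
$$\{u,v\}_B=0,\qquad \{u,\hat X\}_B=Xu,\qquad \{\hat X,\hat Y\}_B=-\widehat{[X,Y]}-B(X,Y).$$
Equivalently,
$$\{f,g\}_B=\{f,g\}-(B-B_0)(X_f,X_g).\tag{1}$$

### The model products

The statement of [KNP] refers to the following products, constructed in [BNW, BNPW]. Fix a torsion-free connection $\nabla$ on $Q$. Let $\mathrm{Op}(u)$ be multiplication by $u$ on $C^\infty(Q)$. Let $\mathrm{Op}(\hat X_1\cdots\hat X_k)$ be $(-\nu)^k$ times the symmetrised $k$-th covariant derivative along $X_1,\dots,X_k$. The standard ordered star product $\star_0$ is determined by $\mathrm{Op}(f\star_0g)=\mathrm{Op}(f)\mathrm{Op}(g)$.

Where $B=dA$, with $A_0$ real, transport $\star_0$ by
$$S_A=\tau_{-A_0}^*\exp\Big(-F(A-A_0)-\sum_{k\ge1}\frac{(-\nu)^k}{(k+1)!}F(\nabla_s^kA)\Big).\tag{2}$$
Here $\tau$ is fibre translation, $\nabla_s=\sum dq^a\vee\nabla_{\partial_a}$, and $F$ replaces $dq^a$ by $\partial/\partial p_a$ in a symmetric tensor. The result is independent of $A$ and defines a global star product $\star^B$ on $(M,\omega_{B_0})$. By naturality, $\star^B$ is invariant when $\nabla$ and $B$ are.

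### The reduction data

Let $G$ act freely and properly on $Q$, and by cotangent lifts on $M$. Write $\rho:Q\to\bar Q=Q/G$. Choose a principal connection $\gamma$ with horizontal bundle $H$. We are given:

- a $G$-invariant star product $\star$ on $(M,\omega_{B_0})$, so that $B_0$ is invariant;
- an equivariant linear map $J:\mathfrak g\to\mathcal A$ with $[f,J(\xi)]=\nu\,\xi_Mf$ for all $f$, and with real leading term $J_0$;
- a $G$-invariant element $\mu\in\mathfrak g^*_{\mathbb C}[[\nu]]$ with real leading term $\mu_0$.

For a basis $e_1,\dots,e_m$ of $\mathfrak g$, put
$$y_a=J(e_a)-\mu(e_a),\qquad t_a=y_a|_{\nu=0},\qquad I=\textstyle\sum_a\mathcal A\star y_a.$$
Since $\{u,J_0(\xi)\}=\xi_Qu$, we have $J_0(\xi)=\hat\xi_Q+j_0(\xi)$ with $j_0(\xi)\in C^\infty(Q)$. Hence $\zeta\mapsto(\zeta|_H,t(\zeta))$ identifies $M$ with $H^*\times\mathbb R^m$.

The projection to $H^*$ is equivariant, and $H^*/G=T^*\bar Q$. Put $\mathcal H=C^\infty(H^*)[[\nu]]\subset\mathcal A$. Pullback is a bijection
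$$l:C^\infty(T^*\bar Q)[[\nu]]\to\mathcal H^G,$$
and $l\hat X=\widehat{X^h}$, where $X^h$ is the horizontal lift. Define
$$hf(x,t)=f(x,0),\qquad r^af(x,t)=\int_0^1(\partial_{t_a}f)(x,st)\,ds,$$
$$\Delta f=\frac1\nu\sum_a\big((r^af)\,t_a-(r^af)\star y_a\big),\qquad R=h\,(1-\nu\Delta)^{-1}.$$
Let $\mathcal P$ and $\bar{\mathcal P}$ be the fibrewise polynomial functions on $T^*Q$ and $T^*\bar Q$. On $\mathcal P[[\nu]]$, the operators $h,r^a,\Delta$ are those written $\mathrm h_{\check j_0-\mu_0}$, $\mathrm r^a_{\check j_0-\mu_0}$, $\triangle_{\mu,\star}$ in [KNP].

**Theorem.**

**(A)** *The formula*
$$l(f\mathbin{\bar\star}g)=R(lf\star lg)$$
*defines a star product on the reduced space $(T^*\bar Q,\omega_{b_0})$, where $\rho^*b_0=B_0+d\langle j_0-\mu_0,\gamma\rangle$. The map $l$ induces an algebra isomorphism onto $\mathcal A^G/I^G$.*

*If $\mathcal P[[\nu]]$ is a $\star$-subalgebra containing $J(\mathfrak g)$, then $\bar{\mathcal P}[[\nu]]$ is a $\bar\star$-subalgebra. It determines $\bar\star$, and $l$ identifies it with $\mathcal P^G[[\nu]]/(I\cap\mathcal P^G[[\nu]])$.*

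**(B)** *Fix an invariant torsion-free connection $\nabla$; one exists by properness. There are an invariant series $B=B_0+O(\nu)$ of closed two-forms and a $G$-equivalence $T$ from $\star$ to $\star^B$.*

*For every such pair, $TJ(\xi)=\hat\xi_Q+j(\xi)$ with $j(\xi)\in C^\infty(Q)[[\nu]]$. The product $\bar\star$ is equivalent to the reduction of $(\star^B,TJ,\mu)$, and the characteristic classes are*
$$c(\star)=\frac{[B]}\nu,\qquad c(\bar\star)=\frac{[b]}\nu,\qquad\text{where }\ \rho^*b=B+d\langle j-\mu,\gamma\rangle .$$

### Background

Besides the definition of the models, we use two standard facts about star products. Neither involves a group action. Both are explained in [GR].

**Hochschild–Kostant–Rosenberg in degree two (HKR).** Every bidifferential Hochschild 2-cocycle of $C^\infty(M)$ is the sum of a bivector field and a coboundary
$$\delta D(f,g)=f\,Dg+g\,Df-D(fg),$$
where $D$ is a differential operator. Note that transport by $1+\nu^kD$ changes a star product by $-\nu^k\delta D+O(\nu^{k+1})$.

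**The characteristic class.** The class $c(\star)\in\nu^{-1}H^2(M,\mathbb C)[[\nu]]$ is invariant under equivalence. It is defined by two rules, whose results do not depend on the choices made. We use the signs of [KNP].

- **(C1)** On each member $U$ of a good cover choose a derivation $E_U=\nu\partial_\nu+Z_U+\nu D_U$ of $\star$. Here $Z_U$ is a vector field with $L_{Z_U}\omega=\omega$, and $D_U$ is a differential series. Write $E_U-E_V=\nu^{-1}[d_{UV},\cdot\,]$. The Čech coboundary of $(d_{UV})$ represents $\nu^2\partial_\nu c(\star)$.
- **(C2)** Pass to an equivalent product with $C_1=\frac12\{\ ,\ \}$. Its commutator is $\nu\{f,g\}-\nu^2\beta(X_f,X_g)+O(\nu^3)$ for a closed two-form $\beta$. The $\nu^0$ coefficient of $c(\star)$ is $[\beta]$.

In (C1), a closed two-form with local primitives $A_U$ corresponds to the coboundary of $(\varphi_{UV})$, where $d\varphi_{UV}=A_U-A_V$.

## 3. Proof of (A)

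**Lemma 1 (ordering).** *Let $\star$ be a star product on a manifold $N\times\mathbb R^m$, with coordinates $t_a$ on the second factor. Let $y_a=t_a+O(\nu)$, and write $y^\alpha=y_1^{\star\alpha_1}\star\cdots\star y_m^{\star\alpha_m}$. There is a differential series $\Theta=1+O(\nu)$ such that*
$$\Theta(u\,t^\alpha)=u\star y^\alpha\qquad(u\in C^\infty(N),\ \alpha\in\mathbb N^m).$$

*Proof.* For $(x,c)\in N\times\mathbb R^m$ set
$$(\Theta f)(x,c)=\sum_\alpha\frac1{\alpha!}\Big((\partial_t^\alpha f)(\cdot,c)\star(y-c)^\alpha\Big)(x,c).$$
Right multiplication by $y_a-c_a$ is the operator $(t_a-c_a)+\sum_{k\ge1}\nu^kD_{a,k}$, where the $D_{a,k}$ are differential operators independent of $c$. Let $n_r$ bound their orders for $k\le r$.

In a composition of $|\alpha|$ such operators, each term of order $\nu^r$ has at most $r$ factors $D_{a,k}$. All its other factors vanish at $t=c$. So the term vanishes at $t=c$ once $|\alpha|>r+rn_r$. Each coefficient of $\Theta$ is therefore a finite sum of differential operators, and the coefficient of $\nu^0$ is the identity.

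For $f=ut^\beta$ the sum is $\sum_\alpha\binom\beta\alpha c^{\beta-\alpha}\,u\star(y-c)^\alpha$. This equals $u\star y^\beta$, by the binomial theorem in each factor. ∎

Finite sums of functions $ut^\alpha$ realise every finite jet, and $\Theta$ is invertible. This gives a **test principle**: a series of differential or bidifferential operators, possibly followed by restriction to $t=0$, is zero if it vanishes on all arguments $u\star y^\alpha$.

Apply Lemma 1 to $M=H^*\times\mathbb R^m$ and the $y_a$ of Section 2.

**Lemma 2.** *We have $\mathcal A=\mathcal H\oplus I$. The projection onto $\mathcal H$ is $R=h\Theta^{-1}$.*

*Proof.* Hadamard's identity $g=hg+\sum(r^ag)t_a$ can be written
$$(1-\nu\Delta)g=hg+\textstyle\sum_a(r^ag)\star y_a.$$
Taking $g=(1-\nu\Delta)^{-1}f$ gives $f-Rf\in I$. Since $h\Theta^{-1}$ fixes $\mathcal H$, it remains to show that it kills $I$.

Equivariance gives $[J(\xi),J(\eta)]=\nu J([\xi,\eta])$ and $\mu([\xi,\eta])=0$. So $[y_a,y_b]$ is $\nu$ times a linear combination of $y_1,\dots,y_m$. By reordering, $y^\alpha\star y_a$ is a $\mathbb C[\nu]$-combination of monomials $y^\beta$ with $\beta\ne0$. For these,
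$$h\Theta^{-1}(u\star y^\beta)=h(ut^\beta)=0.$$
By the test principle, $h\Theta^{-1}(f\star y_a)=0$ for all $f$. ∎

The next computation will serve both classically and after quantisation. Write $\gamma=\sum\gamma^ae_a$, and let $W^{\rm hor}$ be the horizontal part of a vector field $W$ on $Q$. For a linear map $j:\mathfrak g\to C^\infty(Q)[[\nu]]$, put
$$\Gamma=\langle j-\mu,\gamma\rangle,\qquad h_\Gamma(u+\hat W)=u+\widehat{W^{\rm hor}}-\Gamma(W).$$
Splitting $W$ into horizontal and vertical parts gives
$$\hat W=h_\Gamma\hat W+\sum_a\gamma^a(W)\big(\widehat{(e_a)_Q}+j(e_a)-\mu(e_a)\big).\tag{3}$$

**Lemma 3.** *Suppose that $B$ is invariant, $j$ is equivariant, and $\{f,\hat\xi_Q+j(\xi)\}_B=\xi_Mf$ for affine $f$. Then $B+d\Gamma=\rho^*b$ for a unique closed $b$, and*
$$h_\Gamma\{lf,lg\}_B=l\{f,g\}_b$$
*for all affine $f,g$ on $T^*\bar Q$.*

*Proof.* Since $\xi_M\hat W=\widehat{[\xi_Q,W]}$, the hypothesis says $dj(\xi)=i_{\xi_Q}B$. The form $\Gamma$ is invariant, so
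$$i_{\xi_Q}d\Gamma=-d(\Gamma(\xi_Q))=-dj(\xi).$$
Thus $B+d\Gamma$ is closed, invariant and horizontal, and it descends to $\bar Q$.

The bracket identity is immediate if $f$ or $g$ is a function on $\bar Q$. Next, $[X^h,Y^h]$ has horizontal part $[X,Y]^h$. Also $-\Gamma([X^h,Y^h])=d\Gamma(X^h,Y^h)$, because $\Gamma$ vanishes on $H$. Hence
$$h_\Gamma\{l\hat X,l\hat Y\}_B=-l\widehat{[X,Y]}-(B+d\Gamma)(X^h,Y^h)=l\{\hat X,\hat Y\}_b.\qquad∎$$

*Proof of (A).* Both summands in Lemma 2 are $G$-stable, so $\mathcal A^G=\mathcal H^G\oplus I^G$. Invariant functions commute with the $y_a$, so $I^G$ is a two-sided ideal of $\mathcal A^G$. The product $\bar\star$ is the quotient product read through $l$. It is therefore associative and unital, and it deforms the pointwise product. It is bidifferential, because it is obtained by evaluating $\Theta^{-1}(lf\star lg)$ at $t=0$ along local sections of $H^*\to T^*\bar Q$.

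Its first-order commutator is $l^{-1}h\{lf,lg\}$, the Marsden–Weinstein bracket on $\{t=0\}/G$. Apply Lemma 3 to $(B_0,j_0,\mu_0)$. For these data, (3) shows that $h_\Gamma=h$ on affine functions. So the bracket is that of $\omega_{b_0}$ on affine functions, and hence everywhere.

Under the polynomial hypothesis, $h$, $r^a$ and $\Delta$ preserve $\mathcal P[[\nu]]$, and so does $R$. The decomposition of $\mathcal A^G$ then restricts to
$$\mathcal P^G[[\nu]]=l(\bar{\mathcal P}[[\nu]])\oplus(I\cap\mathcal P^G[[\nu]]).$$
This gives the subalgebra and the isomorphism. Finally, bidifferential operators are determined by their values on fibrewise polynomials. ∎

*Remark.* Lemma 2 also repairs two steps in the arXiv version of [KNP]. There, directness of the sum is argued from the claim that $\sum f_at_a=0$ forces all $f_a=0$, which fails for $m\ge2$. Bidifferentiality is argued from the claim that $\Delta$ is differential, although $r^a$ is an integral operator.

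## 4. Proof of (B)

Call a star product **$B$-standard** if
$$u\star f=uf,\qquad [f,g]=\nu\{f,g\}_B\tag{4}$$
for all $u\in C^\infty(Q)$ and all affine $f,g$. By locality, these relations then hold over every open subset of $Q$.

The model $\star^B$ is $B$-standard. Indeed, $\star_0$ is $0$-standard because $\mathrm{Op}(u+\hat X)=u-\nu X$. The terms with $k\ge1$ in (2) take at least two fibre derivatives, so
$$S_A(u+\hat X)=u+\hat X-A(X).$$
This map is $C^\infty(Q)$-linear and carries $\{\ ,\ \}_0$ to $\{\ ,\ \}_{dA}$.

**Proposition 4.** *If the product $\star$ in the reduction data is $B$-standard with $B$ invariant, then $J(\xi)=\hat\xi_Q+j(\xi)$ with $j(\xi)\in C^\infty(Q)[[\nu]]$. Moreover, $\bar\star$ is $b$-standard, where $\rho^*b=B+d\langle j-\mu,\gamma\rangle$.*

*Proof.* The series $j(\xi)=J(\xi)-\hat\xi_Q$ commutes with every $u\in C^\infty(Q)$. Suppose its coefficients of order less than $k$ lie in $C^\infty(Q)$. They commute with $u$ by (4), so the $k$-th coefficient Poisson-commutes with every $u$. It is therefore constant on the fibres. By induction, $j(\xi)\in C^\infty(Q)[[\nu]]$.

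By (4), Lemma 3 applies, and the sum in (3) equals $\sum\gamma^a(W)\star y_a\in I$. Hence $R=h_\Gamma$ on affine functions. For $u\in C^\infty(\bar Q)$ and affine $f,g$ on $T^*\bar Q$ we get
$$R(lu\star lf)=l(uf),\qquad R[lf,lg]=\nu h_\Gamma\{lf,lg\}_B=\nu\,l\{f,g\}_b.\qquad∎$$

**Proposition 5.** *Every $B$-standard star product has class $[B]/\nu$.*

*Proof. Rule (C1).* Take a good cover of $Q$ by charts $U$. The sets $T^*U$ form a good cover of $M$. On $U$ choose $A=A_U$ with $dA=B$ and $A_0$ real. For this proof put
$$y_a=p_a-A(\partial_a),\qquad t_a=y_a|_{\nu=0}.$$
Then $T^*U=U\times\mathbb R^{\dim Q}$ and $\omega=\sum dq^a\wedge dt_a$. The relations (4) give
$$u\star v=uv,\qquad [u,y_a]=\nu\,\partial_au,\qquad [y_a,y_b]=0.$$
These are homogeneous if $C^\infty(U)$ has degree $0$ and $\nu,y_a$ have degree $1$.

With $\Theta$ from Lemma 1, set
$$E_U=\Theta\Big(\nu\partial_\nu+\sum_at_a\partial_{t_a}\Big)\Theta^{-1}.$$
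This operator multiplies $\nu^ku\star y^\alpha$ by its degree $k+|\alpha|$, so it obeys the Leibniz rule on such monomials. Its Leibniz defect is a series of bidifferential operators, and so vanishes by the test principle. Thus $E_U$ is a derivation of the form required in (C1).

The element $\hat X-A(X)=\sum X^a\star y_a$ has degree $1$. So, for $u$ and $X$ independent of $\nu$,
$$E_Uu=0,\qquad E_U\hat X=\hat X+(\nu\partial_\nu-1)A_U(X).$$
Write $A_U-A_V=d\varphi_{UV}$. By (4),
$$E_U-E_V=\nu^{-1}\big[(\nu\partial_\nu-1)\varphi_{UV},\,\cdot\,\big]$$
on affine functions. Both sides are derivations and differential series, so they agree everywhere by the test principle. Therefore
$$\nu^2\partial_\nu c(\star)=(\nu\partial_\nu-1)[B]=\nu^2\partial_\nu\big([B]/\nu\big).$$

*Rule (C2).* By HKR, $C_1=\frac12\{\ ,\ \}+\delta D$. For affine $f$ we have $C_1(u,f)=0$, that is,
$$D(uf)=u\,Df+f\,Du+\tfrac12\{u,f\}.$$
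Let $\operatorname{div}$ be the divergence for some positive density on $Q$. Since $\operatorname{div}(uX)=u\operatorname{div}X+Xu$, the map
$$Z(v+\hat X)=D(v+\hat X)-\tfrac12\operatorname{div}X$$
satisfies $Z(uf)=u\,Zf+f\,Zu$. It is therefore the restriction to affine functions of a unique vector field, given locally by $\sum\big((Zq^a)\partial_{q^a}+(Zp_a)\partial_{p_a}\big)$. Subtract this vector field from $D$, which does not change $\delta D$.

Now $T=1+\nu D$ transports $\star$ to a product with $C_1=\frac12\{\ ,\ \}$, and
$$T(u+\hat X)=u+\hat X+\tfrac\nu2\operatorname{div}X.$$
This map preserves $\{\ ,\ \}_B$, because $\operatorname{div}[X,Y]=X\operatorname{div}Y-Y\operatorname{div}X$. So the transported commutator of affine functions is still $\nu\{f,g\}_B$. By (1), the form $\beta$ in (C2) is $B_1$, which is the $\nu^0$ coefficient of $B/\nu$. ∎

**Proposition 6.** *Every invariant star product on $(M,\omega_{B_0})$ is $G$-equivalent to some $\star^B$ with $B$ invariant.*

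*Proof.* Start with $B=B_0$ and $k=1$. Suppose inductively that
$$\star-\star^B=\nu^kC+O(\nu^{k+1}).$$
By associativity, $C$ is an invariant Hochschild cocycle. By HKR,
$$C(f,g)-C(g,f)=\Omega(X_f,X_g)$$
for an invariant two-form $\Omega$. We first arrange that $\Omega=0$. For $k=1$ this already holds.

For $k\ge2$, compare the two Jacobi identities at order $\nu^{k+1}$. This gives $d\Omega=0$. Fibre dilations commute with $G$, so the Poincaré homotopy gives $\Omega=\sigma+d\Xi$, with $\sigma$ an invariant closed form on $Q$ and $\Xi$ invariant. Make two changes.

- Replace $B$ by $B-\nu^{k-1}\sigma$. Locally this multiplies (2) by $1+\nu^{k-1}V+O(\nu^k)$ for a vector field $V$. Since $\delta V=0$, the model is unchanged modulo $\nu^k$. By (1) and (4), $\Omega$ decreases by $\sigma$.
- Transport $\star$ by $\exp(\nu^{k-1}Z)$, where $i_Z\omega=\Xi$. This adds $\nu^kL_ZC_1+O(\nu^{k+1})$ to $\star$. So $\Omega$ decreases by $L_Z\omega=d\Xi$.

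Now $\Omega=0$, and HKR gives $C=\delta D$, with $D$ unique up to a vector field. Choose an invariant Riemannian metric on $M$. Fix $D$ by requiring $Df(z)=0$ whenever $f$ is linear in normal coordinates centred at $z$. This $D$ is unique, and hence invariant. Transport by $1+\nu^kD$ makes $\star$ and $\star^B$ agree modulo $\nu^{k+1}$.

All changes at step $k$ are invariant and are $O(\nu^{k-1})$. The forms $B$ and the composite equivalences therefore converge $\nu$-adically. ∎

*Proof of (B).* Proposition 6 gives a pair $(B,T)$. For any such pair, $(\star^B,TJ,\mu)$ is again a set of reduction data, with the same $t_a$ and $l$. Let $I'$ and $R'$ be its ideal and projection.

The map $T$ preserves $\mathcal A^G$ and sends $I$ onto $I'$. By (A), $l^{-1}R'Tl$ is an isomorphism between the two reduced products. By Lemma 2 it is a differential series with leading term $1$, so it is an equivalence.

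Proposition 4 gives the form of $TJ$ and shows that the reduction of $\star^B$ is $b$-standard. Proposition 5, applied on $Q$ and on $\bar Q$, gives $c(\star)=[B]/\nu$ and $c(\bar\star)=[b]/\nu$. ∎
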